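# Wall Crossing for Grassmann Flops via Wronskians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Priddis, Shoemaker and Wen on relative Grassmann flops: the two $I$-functions are related by analytic continuation and a symplectic transformation, which Iritani's integral structure identifies with the Fourier–Mukai transform. We exhibit both $I$-functions as specializations of a single symmetric polynomial, built from a Wronskian, whose coefficients are holomorphic across the wall. The argument uses no Mellin–Barnes integral, no homotopy of paths and no derived equivalence.

## 1 Introduction

Two smooth varieties related by a crepant birational map are expected to have the same genus zero Gromov–Witten theory, up to analytic continuation. This is the crepant transformation conjecture, which originates in work of Ruan [Ru]. In its refined form it also predicts the linear map relating the two theories. Under the integral structure of Iritani [Ir], that map should come from a Fourier–Mukai transform.

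Priddis, Shoemaker and Wen [PSW] established the refined conjecture for relative Grassmann flops. The purpose of this paper is to prove their theorem, in the same generality, by more elementary means.

### 1.1 Grassmann flops

Fix a smooth projective variety $B$, integers $0<r<n$, and split bundles $E=\bigoplus_{j=1}^nL_j$ and $F=\bigoplus_{j=1}^nM_j$ on $B$. The group $\mathrm{GL}_r$ acts on $\mathcal Hom(F,\mathcal O_B^{r})\oplus\mathcal Hom(\mathcal O_B^{r},E)$. Its two GIT quotients parametrize diagrams over $B$ in which $U$ has rank $r$:
$$X_+=\{F\to U\hookrightarrow E\},\qquad X_-=\{F\twoheadrightarrow U\to E\}.$$
Each is a vector bundle over a Grassmann bundle. The flop $X_-\dashrightarrow X_+$ is resolved by
$$\tilde X=\{F\twoheadrightarrow U_-\to U_+\hookrightarrow E\},$$
where the proper map $f_\pm\colon\tilde X\to X_\pm$ remembers the rank $r$ bundle $U_\pm$. All three spaces are smooth of dimension $\dim B+rn+r(n-r)$.

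The torus $\mathbb T=(\mathbb C^*)^{2n}$ acts by scaling the summands of $E$ and $F$. The Fourier–Mukai transform is
$$\mathbb{FM}=f_{+*}f_-^*\colon K^0_{\mathbb T}(X_-)\to K^0_{\mathbb T}(X_+).$$

### 1.2 Statement of theorem

Let $\widetilde{\mathcal H}_{X_\pm}$ be the extended Givental spaces, $\Psi_\pm\colon K^0_{\mathbb T}(X_\pm)\to\widetilde{\mathcal H}_{X_\pm}$ Iritani's maps, and $I_{X_\pm}(Q,q_\pm,z)$ the $I$-functions. All of these are defined in Section 3. Write $\mathrm i=\sqrt{-1}$ and $t=\log q_+=-\log q_-$. Let $\hat\gamma$ be a path from $\operatorname{Re}t\ll0$ to $\operatorname{Re}t\gg0$ that meets the imaginary axis only at $t=(n-r)\pi\mathrm i$.

**Theorem 1.1** (Priddis–Shoemaker–Wen). *There is a linear isomorphism $\mathbb U\colon\widetilde{\mathcal H}_{X_-}\to\widetilde{\mathcal H}_{X_+}$ with the following properties.*

1. *It is symplectic and has a non-equivariant limit.*
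2. *It satisfies $\mathbb U\circ\Psi_-=\Psi_+\circ\mathbb{FM}$.*
3. *The analytic continuation of $I_{X_+}$ along $\hat\gamma$ is $\mathbb UI_{X_-}$.*

### 1.3 Strategy of proof

Let $\mathcal W$ be the module of symmetric polynomials in $w_1,\dots,w_r$ of degree at most $n-r$ in each variable. Substituting exponentiated Chern roots of $U^\vee$ identifies $\mathcal W$ with the cohomology of either quotient. We define $\mathbb U$ by composing these two identifications and correcting by the Gamma classes. It is then invertible and has a non-equivariant limit by construction. The compatibilities with $\mathbb{FM}$ and with the pairing are checked on Koszul classes, where no sums occur.

For part (3) we show that the two $I$-functions come from the same element of $\mathcal W$. When $r=1$, their restrictions to fixed loci are values of one bilateral series $G(s)$ at different points $s$. On the wall $|q_+|=1$, and for parameters in a suitable half-space, this series is entire, periodic and of exponential type in $s$. It is therefore a polynomial in $e^{2\pi\mathrm is}$ of degree at most $n-1$. Morera's theorem then glues the two sides.

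For general $r$, the $I$-function is a Wronskian of $r$ such polynomials divided by a Vandermonde determinant. The quotient has degree at most $(n-1)-(r-1)$ in each variable, so it lies in $\mathcal W$.

### 1.4 Relation to other work

The proof in [PSW] passes to the abelian quotients and continues in $r$ separate Novikov variables by Mellin–Barnes integrals. It then deforms the path into the diagonal and matches the result with $\mathbb{FM}$ through an identity of antisymmetric functions. Invertibility and the symplectic property are deduced from the derived equivalence of [BLV] and equivariant Riemann–Roch. Lutz, Shafi and Webb [LSW] independently treated the case where $B$ is a point, also by abelianization and a homotopy, starting from the toric theorem of [CIJ]. None of these steps is needed here. Our inputs are the Leray–Hirsch theorem, localization, and classical complex analysis.

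Several of the ideas we use are known.

- The treatment of the hypergeometric series in Section 4 is due to Golyshev and Mellit [GM]. They restrict to the unit circle, use the exponential type of a balanced Gamma product, and shift parameters by integers to improve regularity. For real parameters with $a_i-b_j\notin\mathbb Z$, Proposition 4.2 is essentially their connection formula. We give a proof without distributions, which also yields the holomorphic dependence on parameters that we need.
- The module $\mathcal W$ is the $K$-theoretic form of Kapranov's collection [Ka]. This collection was applied to the Grassmann flop in [BLV, DS], and the resulting window equivalence was compared with the kernel $\tilde X$ in [BCFMV].
- Windows were related to continuation in the Kähler parameter in [HHP]. Approaches through Mellin–Barnes integrals appear in [AL] for abelian groups and in the physics paper [EHKR] for non-abelian ones.
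- The Wronskian in Section 5 is a form of the Hori–Vafa formula [BCK], or of the quantum Satake principle [GGI]. The corresponding differential operator is used in [PSW] to locate singularities.
- The classes $A^-_\delta$ of Section 2.3 and the formula for their transform are from [PSW], where the formula is obtained by localization on $\tilde X$. We prove it geometrically.

Our contribution is the observation that the $I$-function itself lies in the window, holomorphically across the wall, together with the direct proof of Theorem 1.1 to which this leads.

## 2 Geometric setup

### 2.1 Cohomology

Cohomology is taken in even degree, with complex coefficients. Odd classes on $B$ can be included afterwards by extension of scalars. Put $x_j=c_1^{\mathbb T}(L_j^\vee)$ and $z_j=c_1^{\mathbb T}(M_j^\vee)$, and let $y_1,\dots,y_r$ be the equivariant Chern roots of $U$. On both quotients the relative tangent bundle has class
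$$T_{X_\pm/B}=\mathcal Hom(F,U)+\mathcal Hom(U,E)-\mathcal Hom(U,U).\tag{2.1}$$

Let $S_{\mathbb T}$ be obtained from $H^*_{\mathbb T}(\mathrm{pt})$ by inverting all nonzero homogeneous elements. Set
$$\Lambda=H^*_{\mathbb T}(B)((z^{-1})),\qquad H_\pm=H^*_{\mathbb T}(X_\pm)((z^{-1})),\qquad\Lambda_{\rm loc}=H^*(B)\otimes S_{\mathbb T}((z^{-1})).$$
A subscript "loc" on a $\Lambda$-module denotes extension of scalars to $\Lambda_{\rm loc}$.

The fixed components $B^\pm_\delta\cong B$ of $X_\pm$ are indexed by the $r$-element subsets $\delta\subset\{1,\dots,n\}$. They lie in the zero sections, with $U=\bigoplus_{i\in\delta}L_i$ on $B_\delta^+$ and $U=\bigoplus_{i\in\delta}M_i$ on $B_\delta^-$. By (2.1), their normal bundles have the following Chern roots, which we call weights:
$$\begin{aligned}B^+_\delta&:\quad x_i-x_j\ \ (i\in\delta,\ j\notin\delta),&\quad z_j-x_i\ \ (i\in\delta,\ 1\le j\le n),\\ B^-_\delta&:\quad z_j-z_i\ \ (i\in\delta,\ j\notin\delta),&\quad z_i-x_j\ \ (i\in\delta,\ 1\le j\le n).\end{aligned}\tag{2.2}$$
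Each weight $u$ is a nonzero linear form in the equivariant parameters plus a nilpotent class. Hence $u$ and $1-e^{-2\pi\mathrm iu/z}$ are units in $\Lambda_{\rm loc}$. By the localization theorem [AB], restriction to the fixed components is an isomorphism $H_{\pm,\rm loc}\cong\bigoplus_\delta\Lambda_{\rm loc}$.

### 2.2 The window

Write $\Delta(w)=\prod_{k<l}(w_l-w_k)=\det(w_k^{l-1})$. Let $\mathcal W\subset\Lambda[w_1,\dots,w_r]$ consist of the symmetric polynomials of degree at most $n-r$ in each variable. Equivalently, $\Delta(w)\mathcal W$ consists of the alternating polynomials of degree at most $n-1$ in each variable. Define $\Lambda$-linear maps
$$\kappa_\pm\colon\mathcal W\to H_\pm,\qquad w_k\mapsto e^{-2\pi\mathrm iy_k/z}.$$

**Lemma 2.1.** *The maps $\kappa_\pm$ are isomorphisms of free $\Lambda$-modules.*

*Proof.* By the description through alternating polynomials, $\mathcal W$ has a basis of Schur polynomials $s_\lambda$, with $\lambda$ in the $r\times(n-r)$ rectangle. The definition of $\mathcal W$ is unchanged by the substitution $v_k=z(w_k-1)/2\pi\mathrm i$, so the $s_\lambda(v)$ also form a basis. We have
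$$\kappa_\pm(s_\lambda(v))=s_\lambda(-y)+O(z^{-1}).$$
On each Grassmannian fiber the classes $s_\lambda(-y)$ restrict, up to sign, to the Schubert basis. By Leray–Hirsch they form a basis of $H^*_{\mathbb T}(X_\pm)$ over $H^*_{\mathbb T}(B)$. The matrix of $\kappa_\pm$ is thus $\mathrm{Id}+O(z^{-1})$, which is invertible. ∎

Put $\xi_j=e^{2\pi\mathrm ix_j/z}$ and $\zeta_j=e^{2\pi\mathrm iz_j/z}$. For $p\in\mathcal W$, the restriction of $\kappa_+(p)$ to $B^+_\delta$ is the value of $p$ at $(\xi_i)_{i\in\delta}$. Likewise, the restriction of $\kappa_-(p)$ to $B^-_\delta$ is its value at $(\zeta_i)_{i\in\delta}$. Consider the following elements of $\mathcal W$:
$$e^+_\delta=\prod_{k=1}^r\prod_{j\notin\delta}(1-w_k/\xi_j),\qquad e^-_\delta=\prod_{k=1}^r\prod_{j\notin\delta}(1-w_k/\zeta_j).$$

**Corollary 2.2.** *The class $\kappa_\pm(e^\pm_\delta)$ restricts to a unit on $B^\pm_\delta$ and to zero on every other fixed component of $X_\pm$. Each of the families $\{e_\delta^+\}$ and $\{e_\delta^-\}$ is a basis of $\mathcal W_{\rm loc}$.*

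*Proof.* On $B_\delta^\pm$ every factor is a unit. Any other $r$-element subset contains some $j\notin\delta$, which produces a zero factor. The last assertion follows from Lemma 2.1 and localization. ∎

### 2.3 Fourier–Mukai transform

Let $\deg$ be the operator of real cohomological degree, with the equivariant parameters counted. Put $\operatorname{ch}_z=(2\pi\mathrm i/z)^{\deg/2}\operatorname{ch}^{\mathbb T}$. This is a ring homomorphism $K^0_{\mathbb T}(X_\pm)\to H_\pm$.

**Proposition 2.3.** *We have $\operatorname{ch}_z\circ\,\mathbb{FM}=\kappa_+\kappa_-^{-1}\circ\operatorname{ch}_z$.*

*Proof.* Given $\delta$, let $F'=\bigoplus_{j\notin\delta}M_j$ and define
$$A^\pm_\delta=\sum_m(-1)^m\wedge^m(F'\otimes U^\vee)\in K^0_{\mathbb T}(X_\pm).$$
Then $\operatorname{ch}_z(A^\pm_\delta)=\kappa_\pm(e^-_\delta)$ for both signs.

Let $\tilde Y\subset\tilde X$ be the zero scheme of $F'\to U_-$, and let $Y\subset X_+$ be the zero scheme of $F'\to U$. On $\tilde Y$ the quotient $U_-$ must equal $F/F'$. So $\tilde Y$ and $Y$ both parametrize diagrams $F/F'\to U_+\hookrightarrow E$, and $f_+$ maps one isomorphically onto the other.

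These schemes are smooth of dimension $\dim B+rn$. Their codimension is $r(n-r)$, the rank of $\mathcal Hom(F',U)$, so the Koszul complexes resolve their structure sheaves. Therefore
$$\mathbb{FM}(A^-_\delta)=f_{+*}[\mathcal O_{\tilde Y}]=[\mathcal O_Y]=A^+_\delta.$$
This proves the identity on $A^-_\delta$. By the projection formula it holds on the $K^0_{\mathbb T}(B)$-span of these classes.

Let $Z$ be the Grassmann bundle over which $X_-$ is a vector bundle. Pullback identifies $K^0_{\mathbb T}(Z)$ with $K^0_{\mathbb T}(X_-)$, and sends $[\mathcal O_{B^-_\delta}]$ to $A^-_\delta$ by the same Koszul resolution. Thomason's localization theorem [Th] states that pushforward $K^0_{\mathbb T}(Z^{\mathbb T})\to K^0_{\mathbb T}(Z)$ becomes an isomorphism after inverting the nonzero elements of $K^0_{\mathbb T}(\mathrm{pt})$.

Hence for any $A\in K^0_{\mathbb T}(X_-)$ there is a nonzero $C\in K^0_{\mathbb T}(\mathrm{pt})$ such that $C\cdot A$ lies in the span above. The leading coefficient of $\operatorname{ch}_z(C)$ is a nonzero homogeneous polynomial. So $\operatorname{ch}_z(C)$ is a unit in $\Lambda_{\rm loc}$ and can be cancelled. ∎

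## 3 Gromov–Witten theory and $I$-functions

Givental's space is $\mathcal H_{X_\pm}=H_{\pm,\rm loc}[[Q]]$, where $Q$ denotes the Novikov variables of $B$. Write $\bar f(z)=f(-z)$. The symplectic form is $\Omega(f,g)=\operatorname{Res}_{z=0}\langle\bar f,g\rangle_{X_\pm}\,dz$, where
$$\langle\bar f,g\rangle_{X_\pm}=\int_B(f,g)_\pm,\qquad(f,g)_\pm=\sum_\delta\frac{(\bar fg)|_{B_\delta^\pm}}{\prod_uu}.$$
Here $u$ runs over the weights (2.2) of $B_\delta^\pm$.

The space $\widetilde{\mathcal H}_{X_\pm}$ is obtained by adjoining $z^{1/2}$ and allowing the coefficient of each power of $z$ to be a polynomial in $\log z$. On it, $-z$ is read as $e^{-\pi\mathrm i}z$. Convergence and analytic continuation in $t$ are understood coefficientwise in $Q$ and $z$; for numerical parameters, see Remark 5.4.

### 3.1 Integral lattice

Let $\mu=\frac12(\deg-\dim X_\pm)$ and $\rho=c_1^{\mathbb T}(X_\pm)$. Let $\hat\Gamma_X=\prod\Gamma(1+u)$, the product being over the Chern roots $u$ of $TX$. Iritani's map is
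$$\Psi_\pm(A)=z^{-\mu}z^\rho\big(\hat\Gamma_{X_\pm}\cup(2\pi\mathrm i)^{\deg/2}\operatorname{ch}^{\mathbb T}(A)\big).$$
By (2.1), $\rho=c_1(B)+r\sum_j(z_j-x_j)$ is pulled back from the same class on $B$ for both signs. Consequently
$$\Psi_\pm(A)=c\,\Gamma_\pm\operatorname{ch}_z(A).\tag{3.1}$$
Here $c=z^{\dim X_\pm/2}z^{\rho/z}\,(z^{-\deg/2}\hat\Gamma_B)$ comes from $B$ and is independent of the sign, and
$$\Gamma_\pm=\frac{\prod_{k,j}\Gamma\big(1-\frac{x_j+y_k}z\big)\,\Gamma\big(1+\frac{z_j+y_k}z\big)}{\prod_{k\ne l}\Gamma\big(1+\frac{y_k-y_l}z\big)}\tag{3.2}$$
is a unit of $H_\pm$.

**Definition 3.1.** Let $\mathbb U\colon H_-\to H_+$ be the $\Lambda$-linear isomorphism given by
$$\mathbb U\big(\Gamma_-\kappa_-(p)\big)=\Gamma_+\kappa_+(p),\qquad p\in\mathcal W.$$
We use the same symbol for its extension of scalars $\widetilde{\mathcal H}_{X_-}\to\widetilde{\mathcal H}_{X_+}$.

**Proposition 3.2.** *We have $(\mathbb Uf,\mathbb Ug)_+=(f,g)_-$. In particular, $\mathbb U$ is symplectic.*

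*Proof.* On a fixed component, $\Gamma_\pm$ restricts to $\prod_u\Gamma(1+u/z)$. The reflection formula gives
$$\frac{\Gamma(1-u/z)\Gamma(1+u/z)}{u}=\frac{2\pi\mathrm i}{z}\cdot\frac{e^{-\pi\mathrm iu/z}}{1-e^{-2\pi\mathrm iu/z}}.$$
The number of weights and their sum $r\sum_j(z_j-x_j)$ are the same at all fixed components of both spaces. So, up to a factor independent of the sign, $(\Gamma_\pm\kappa_\pm(p),\Gamma_\pm\kappa_\pm(p'))_\pm$ equals
$$\chi_\pm(p,p')=\sum_\delta\frac{\big(\overline{\kappa_\pm(p)}\,\kappa_\pm(p')\big)|_{B_\delta^\pm}}{\prod_u(1-e^{-2\pi\mathrm iu/z})}.$$

By sesquilinearity and Corollary 2.2, it suffices to compare these for $p=e^+_\epsilon$ and $p'=e^-_\delta$. The numerator is then the value of
$$\prod_{k,\ j\notin\epsilon}(1-\xi_j/w_k)\cdot\prod_{k,\ i\notin\delta}(1-w_k/\zeta_i).$$
On $X_+$ only $B^+_\epsilon$ contributes, and there the first product cancels the factors from the first group of weights in (2.2). On $X_-$ only $B^-_\delta$ contributes, and there the second product does the same. What remains is
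$$\chi_+=\frac{\prod_{i\notin\delta,\ j\in\epsilon}(1-\xi_j/\zeta_i)}{\prod_{1\le i\le n,\ j\in\epsilon}(1-\xi_j/\zeta_i)},\qquad\chi_-=\frac{\prod_{i\in\delta,\ j\notin\epsilon}(1-\xi_j/\zeta_i)}{\prod_{i\in\delta,\ 1\le j\le n}(1-\xi_j/\zeta_i)}.$$
Both equal $\prod_{i\in\delta,\,j\in\epsilon}(1-\xi_j/\zeta_i)^{-1}$. ∎

### 3.2 $I$-functions

For $m\in\mathbb Z$ write
$$[u]_m=\frac{\prod_{h\le m}(u+hz)}{\prod_{h\le0}(u+hz)}=z^m\,\frac{\Gamma(1+u/z+m)}{\Gamma(1+u/z)}.\tag{3.3}$$
Let $\sum_\beta Q^\beta J_\beta$ be the $J$-function of $B$. In the variable $t$, the two $I$-functions of [PSW] have the same formula, once the summation index for $X_-$ is replaced by its negative. Namely, $I_{X_\pm}=\sum_\beta Q^\beta J_\beta I^\pm_\beta(t)$, where
$$I^\pm_\beta(t)=\sum_{d\in\mathbb Z^r}e^{t\sum_k(d_k-y_k/z)}\frac{\prod_{k\ne l}[y_k-y_l]_{d_l-d_k}}{\prod_{k,j}[-x_j-y_k]_{d_k+\beta\cdot L_j}\,[z_j+y_k]_{-d_k-\beta\cdot M_j}}.\tag{3.4}$$
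We read (3.4) through its restrictions to the fixed components of $X_\pm$, where each term makes sense.

The two functions differ because $1/[0]_m=0$ for $m<0$. This bounds the $d_k$ from below on $X_+$ and from above on $X_-$. The enumerative meaning of $I_{X_\pm}$ is that it lies on Givental's Lagrangian cone after $z\mapsto-z$ [PSW, Section 3], but we use only the formula.

## 4 Analytic continuation: The rank one case

In this section $a,b\in\mathbb C^n$ are complex parameters. Define
$$g(s)=\prod_{j=1}^n\frac1{\Gamma(1+s-a_j)\,\Gamma(1+b_j-s)},\qquad G(s,\tau)=\sum_{d\in\mathbb Z}e^{(s+d)\tau}g(s+d).$$
The function $g$ is entire in $(s,a,b)$, and the series $G$ is unchanged by $s\mapsto s+1$. Put
$$\nu=n+\operatorname{Re}\sum_j(b_j-a_j),\qquad\Sigma_m=\{\tau\in\mathbb C:|\operatorname{Im}\tau-m\pi|<\pi\}.$$

**Lemma 4.1.** *For all $s\in\mathbb C$ we have $|g(s)|\le Ce^{n\pi|\operatorname{Im}s|}(1+|s|)^{-\nu}$, where $C$ is locally bounded in $(a,b)$.*

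*Proof.* The symmetry $(s,a,b)\mapsto(-s,-b,-a)$ lets us assume $\operatorname{Re}s\ge0$. By continuity we may also assume that $|s|$ is large. By the reflection formula, the $j$th factor of $g$ is
$$\frac{\sin\pi(s-b_j)}\pi\cdot\frac{\Gamma(s-b_j)}{\Gamma(1+s-a_j)}.$$
The sine is $O(e^{\pi|\operatorname{Im}s|})$. By Stirling's formula the ratio of Gamma functions is $s^{a_j-b_j-1}(1+O(1/s))$. Both estimates are locally uniform in the parameters. ∎

We have $g(a_j+d)=0$ for integers $d<0$, and $g(b_j+d)=0$ for integers $d>0$. Thus $G(a_j,\tau)$ and $G(b_j,\tau)$ are one-sided series with polynomially bounded coefficients. They converge absolutely and locally uniformly in $(\tau,a,b)$, the first for $\operatorname{Re}\tau<0$ and the second for $\operatorname{Re}\tau>0$.

**Proposition 4.2.** *There is a polynomial $P(w,\tau)$ in $w$, of degree at most $n-1$ and with coefficients holomorphic in $(\tau,a,b)\in\Sigma_{n-1}\times\mathbb C^{2n}$, such that for all $j$*
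$$\begin{aligned}P(e^{2\pi\mathrm ia_j},\tau)&=G(a_j,\tau)\quad\text{if }\operatorname{Re}\tau<0,\\ P(e^{2\pi\mathrm ib_j},\tau)&=G(b_j,\tau)\quad\text{if }\operatorname{Re}\tau>0.\end{aligned}\tag{4.1}$$

*Proof.* In the first two steps we restrict $(a,b)$ to the half-space $\nu>1$. There, by Lemma 4.1, the series $G(a_j,\tau)$ and $G(b_j,\tau)$ converge locally uniformly on the corresponding closed half-planes.

*Step 1: On the wall.* Let $\tau=\mathrm i\theta$ with $(n-2)\pi<\theta<n\pi$. By Lemma 4.1, $G(s,\mathrm i\theta)$ converges locally uniformly for all $s\in\mathbb C$. Being entire and periodic, it is a holomorphic function of $w=e^{2\pi\mathrm is}\in\mathbb C^*$.

Summing the bound of Lemma 4.1 over $d$, for $0\le\operatorname{Re}s\le1$, gives
$$|G(s,\mathrm i\theta)|\le C'e^{n\pi|\operatorname{Im}s|-\theta\operatorname{Im}s}=C'\max\big(|w|^{(\theta+n\pi)/2\pi},\ |w|^{(\theta-n\pi)/2\pi}\big).$$
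This is $o(|w|^n)$ as $w\to\infty$ and $o(|w|^{-1})$ as $w\to0$. Hence $G(s,\mathrm i\theta)$ is a polynomial in $w$ of degree at most $n-1$.

*Step 2: Gluing.* Let $D_+$ and $D_-$ be the Vandermonde determinants of the nodes $e^{2\pi\mathrm ia_j}$ and $e^{2\pi\mathrm ib_j}$, respectively. Suppose for the moment that $D_+D_-\neq0$. For $\operatorname{Re}\tau\le0$, let $P_+$ be the polynomial of degree at most $n-1$ taking the values $G(a_j,\tau)$ at the first set of nodes. For $\operatorname{Re}\tau\ge0$, define $P_-$ in the same way from the $b_j$.

By Step 1, $P_+=P_-$ on the segment $\Sigma_{n-1}\cap\mathrm i\mathbb R$. By Cramer's rule, $D_\pm P_\pm$ is a linear combination of the interpolated values with coefficients entire in $(a,b)$, so it is defined for all parameters with $\nu>1$. The polynomials $D_-(D_+P_+)$ and $D_+(D_-P_-)$ therefore join to a polynomial $N$ whose coefficients are continuous on $\Sigma_{n-1}\times\{\nu>1\}$. These coefficients are holomorphic in $(a,b)$, and holomorphic in $\tau$ by Morera's theorem. Hence they are holomorphic.

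If $D_-=0$, then $N$ vanishes for $\operatorname{Re}\tau<0$, and hence for all $\tau\in\Sigma_{n-1}$. Likewise $N$ vanishes if $D_+=0$. The zero divisor of $D_+D_-$ is a reduced union of hyperplanes, so $P=N/(D_+D_-)$ is holomorphic. It satisfies (4.1) where $D_+D_-\ne0$, and by continuity on all of $\nu>1$.

*Step 3: All parameters.* Let a prime denote the effect of replacing $b_1$ by $b_1+1$. This raises $\nu$ by one and does not move the nodes. Since $g(s)=(1+b_1-s)g'(s)$, we have $G=(1+b_1-\partial_\tau)G'$ term by term. By periodicity, $G'(b_1+1,\tau)=G'(b_1,\tau)$.

So if $P$ satisfies (4.1) on $\nu>\nu_0$, then $(1+b_1-\partial_\tau)P'$ satisfies it on $\nu>\nu_0-1$. The new polynomial extends $P$, because (4.1) determines $P$ on a dense open set. Iterating covers $\mathbb C^{2n}$. ∎

## 5 Grassmann flops

### 5.1 Analytic continuation

Fix $\beta$. In the functions of Section 4, substitute
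$$a_j=x_j/z-\beta\cdot L_j,\qquad b_j=z_j/z-\beta\cdot M_j,\qquad\tau=t+(r-1)\pi\mathrm i.$$
The first two substitutions are made in Taylor series about the integer point $(-\beta\cdot L_j,-\beta\cdot M_j)_j$. This defines a ring homomorphism to $\Lambda$. It commutes with locally uniformly convergent sums and preserves holomorphic dependence on $\tau$.

Put $s_k=-y_k/z$. On a fixed component of $X_+$, each $s_k$ differs by an integer from some $a_j$. On a fixed component of $X_-$, it differs by an integer from some $b_j$. So $G(s_k,\tau)$ is defined on the fixed components of $X_\pm$ whenever $\pm\operatorname{Re}t<0$.

**Lemma 5.1.** *On every fixed component of $X_\pm$, the series $I_\beta^\pm$ converges for $\pm\operatorname{Re}t<0$, and*
$$I^\pm_\beta(t)=c_\beta\,\Gamma_\pm\,\frac{\det\big(\partial_\tau^{\,l-1}G(s_k,\tau)\big)_{k,l=1}^r}{\Delta(e^{2\pi\mathrm is})},\qquad c_\beta=(2\pi\mathrm i)^{\binom r2}z^{\,r\beta\cdot(c_1(F)-c_1(E))}.$$

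*Proof.* Cancelling factors in (3.3) gives $[u]_m[-u]_{-m}=(-1)^m(u+mz)/u$. The numerator in (3.4) is therefore
$$\prod_{k\ne l}[y_k-y_l]_{d_l-d_k}=e^{(r-1)\pi\mathrm i\sum_kd_k}\,\frac{\Delta(s+d)}{\Delta(s)}.$$
By (3.2) and (3.3), the reciprocal of the denominator in (3.4) is
$$z^{\,r\beta\cdot(c_1(F)-c_1(E))}\ \Gamma_\pm\prod_{k\ne l}\Gamma(1+s_l-s_k)\prod_kg(s_k+d_k).$$
The reflection formula gives
$$\frac{\prod_{k\ne l}\Gamma(1+s_l-s_k)}{\Delta(s)}=\prod_{k<l}\frac{\pi}{\sin\pi(s_l-s_k)}=(2\pi\mathrm i)^{\binom r2}\,\frac{e^{(r-1)\pi\mathrm i\sum_ks_k}}{\Delta(e^{2\pi\mathrm is})}.$$
The two exponential factors turn $t$ into $\tau$. So the term of (3.4) indexed by $d$ is
$$\frac{c_\beta\,\Gamma_\pm}{\Delta(e^{2\pi\mathrm is})}\ \Delta(s+d)\prod_ke^{(s_k+d_k)\tau}g(s_k+d_k).$$
Now write $\Delta(s+d)=\det\big((s_k+d_k)^{l-1}\big)$ and sum over $d_k$ in the $k$th row. The $(k,l)$ entry becomes the absolutely convergent series $\partial_\tau^{\,l-1}G(s_k,\tau)$. ∎

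**Proposition 5.2.** *There is a holomorphic function $P_\beta\colon\Sigma_{n-r}\to\mathcal W$ such that*
$$I^\pm_\beta(t)=\Gamma_\pm\,\kappa_\pm\big(P_\beta(t)\big)\qquad\text{for }t\in\Sigma_{n-r}\text{ with }\pm\operatorname{Re}t<0.$$

*Proof.* The conditions $t\in\Sigma_{n-r}$ and $\tau\in\Sigma_{n-1}$ are equivalent. With $P$ as in Proposition 4.2, set
$$P_\beta(t)=c_\beta\,\frac{\det\big(\partial_\tau^{\,l-1}P(w_k,\tau)\big)_{k,l=1}^r}{\Delta(w)}.$$
The determinant is alternating and has degree at most $n-1$ in each $w_k$. Hence $P_\beta(t)$ lies in $\mathcal W$, and its coefficients are holomorphic in $t$. By (4.1) and Lemma 5.1, the required equality holds on every fixed component. It therefore holds on $X_\pm$. ∎

### 5.2 Main theorem

*Proof of Theorem 1.1.* Take $\mathbb U$ from Definition 3.1.

(1) It is symplectic by Proposition 3.2. In the bases $s_\lambda(-y)$, the matrices of $\mathbb U$ and $\mathbb U^{-1}$ have entries in the unlocalized ring $\Lambda$, by Lemma 2.1. The equivariant parameters can therefore be set to zero.

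(2) By (3.1) and Proposition 2.3,
$$\mathbb U\Psi_-(A)=c\,\Gamma_+\,\kappa_+\kappa_-^{-1}(\operatorname{ch}_zA)=c\,\Gamma_+\operatorname{ch}_z(\mathbb{FM}(A))=\Psi_+(\mathbb{FM}(A)).$$

(3) The function $I^+_\beta$ is holomorphic on $\operatorname{Re}t<0$, and $\mathbb UI^-_\beta$ is holomorphic on $\operatorname{Re}t>0$. The function
$$\Gamma_+\kappa_+(P_\beta(t))=\mathbb U\big(\Gamma_-\kappa_-(P_\beta(t))\big)$$
is holomorphic on $\Sigma_{n-r}$, and by Proposition 5.2 it agrees with each of them on the overlap. The path $\hat\gamma$ crosses the imaginary axis inside this strip. So $I_\beta^+$ continues along $\hat\gamma$ to $\mathbb UI^-_\beta$.

The map $\mathbb U$ is independent of $\beta$ and linear over classes from $B$. Multiplying by $Q^\beta J_\beta$ and summing over $\beta$ completes the proof. ∎

**Remark 5.3.** The classes $\Psi_-(A_\delta^-)$ form a basis by Corollary 2.2. Hence property (2) determines $\mathbb U$ among maps linear over the scalars and over $H^*(B)$. In particular, $\mathbb U$ is the transformation constructed in [PSW].

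**Remark 5.4.** On the fixed components, the functions $I^\pm_\beta$ and $\Gamma_\pm\kappa_\pm(P_\beta)$ and the matrix entries of $\mathbb U$ are, up to powers of $z$, meromorphic functions of the $x_j/z$ and $z_j/z$. The computations of Section 5.1 are identities between these functions. Part (3) therefore also holds when $z$ and the equivariant parameters are given generic complex values.

### 5.3 Central charge

For $A\in K^0_{\mathbb T}(X_\pm)$, the central charge is $Z_\pm(A)=\langle\overline{I_{X_\pm}},\Psi_\pm(A)\rangle_{X_\pm}$. We recover the following consequence, noted in [PSW].

**Corollary 5.5.** *For $A\in K^0_{\mathbb T}(X_-)$, the function $Z_+(\mathbb{FM}(A))$ continues along $\hat\gamma$ to $Z_-(A)$.*

*Proof.* By Theorem 1.1 the continuation is $\int_B(\mathbb UI_{X_-},\mathbb U\Psi_-(A))_+$. By Proposition 3.2 this equals $Z_-(A)$. ∎
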